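\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\ee}{\mathsf{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Permutations with bounded crossings are not P-recursive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of crossings in permutations has a closed generating function, from which
Josuat-Vergès obtained formulas for $q$-tangent and $q$-secant numbers. Burrill, Elizalde,
Mishna and Yen conjectured that a bound on the size of crossings behaves quite differently:
for every $k\geq 3$, the generating function of permutations with no $k$-crossing should not
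be D-finite. We prove this conjecture.

These permutations are walks in a polyhedron whose critical exponent is unknown. We show that
the single obtuse edge of the polyhedron produces a lower order term in their asymptotics, with
an irrational relative exponent and a nonzero coefficient.
\end{abstract}

\maketitle

\section{Introduction}

A crossing of $\sigma\in\mathfrak S_n$, in the sense of Corteel \cite{Co}, is a pair $(i,j)$ with
$i<j\le\sigma(i)<\sigma(j)$ or $\sigma(i)<\sigma(j)<i<j$. The distribution of the number of
crossings is well understood. Laguerre histories give it as a continued fraction \cite{Co}, and it
has a closed form of Touchard--Riordan type \cite{CJPR}. Josuat-Vergès \cite{JV} showed that its
signed versions on permutations and derangements are $q$-tangent and $q$-secant numbers, and found
closed forms for these too.

A second way to measure crossings is by their size. It was introduced for matchings and set
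partitions by Chen, Deng, Du, Stanley and Yan \cite{CDDSY}, and for permutations by Burrill,
Mishna and Post \cite{BMP}.

\begin{defn}
Indices $i_1<\dots<i_k$ form an \emph{upper $k$-crossing} of $\sigma$ if
$i_k\le\sigma(i_1)<\dots<\sigma(i_k)$, and a \emph{lower $k$-crossing} if
$\sigma(i_1)<\dots<\sigma(i_k)<i_1$. We write $p_n=p_n(k,k')$ for the number of
$\sigma\in\mathfrak S_n$ with no upper $k$-crossing and no lower $k'$-crossing.
\end{defn}

Nestings are defined in the same way, with the order of the values reversed. The numbers $p_n(2,2)$
are the Catalan numbers, and $p_n(3,3)=1,2,6,24,118,675,\dots$ for $n\ge1$.

A sequence is \emph{P-recursive} if it satisfies a linear recurrence with polynomial coefficients,
or equivalently if its generating function is \emph{D-finite}. Matchings with no $k$-crossing are
P-recursive for all $k$ \cite{CDDSY}. Bousquet-Mélou and Xin \cite{BX} proved the same for set
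partitions with no $3$-crossing, and conjectured that it fails for $k\ge4$. For permutations,
Burrill, Elizalde, Mishna and Yen \cite{BEMY} searched for a differential equation without success.
They conjectured that $p_n(k,k)$, which also counts permutations with no $k$-nesting, is not
P-recursive for any $k\geq3$. Our main result proves their conjecture.

\begin{thm}\label{th1}
For all $k,k'\ge3$, the sequence $p_n(k,k')$ is not P-recursive. The same is true if we count only
derangements, or if we count permutations by nestings instead of crossings.
\end{thm}

Put $N=k+k'-2\geq 4$ and
\[ \theta=\arccos\Big(-\frac1{N-1}\Big),\qquad \beta=\frac\pi\theta . \]
We have $3/2<\beta<2$. By Niven's theorem on rational cosines, $\beta$ is irrational.
Theorem~\ref{th1} comes from the following expansion.

\begin{thm}\label{th2}
For $k,k'\geq3$, there are constants $\alpha$, $c_0>0$, $c_1,\dots,c_4$ and $C>0$ such that
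\[ e^{-Nt}\sum_{n\ge0}p_n\frac{t^{2n}}{(2n)!}
 =t^{-\alpha}\Big(c_0+\frac{c_1}{t^{1/2}}+\frac{c_2\log t+c_3}{t}+\frac{c_4}{t^{3/2}}+r(t)\Big), \]
where $C^{-1}t^{-\beta}\le r(t)\le Ct^{-\beta}$ for all large $t$.
\end{thm}

\begin{thm}\label{th3}
With the same notation, $p_n\sim 2c_0(N/2)^\alpha\,N^{2n}n^{-\alpha}$.
\end{thm}

The closest earlier argument is due to Bostan, Raschel and Salvy \cite{BRS}. They rule out
D-finiteness for planar excursions by showing that the leading exponent, given by Denisov and Wachtel
\cite{DW}, is irrational. In higher dimension this exponent depends on a Dirichlet eigenvalue of a
spherical polytope, whose arithmetic nature is usually unknown \cite{BPRT}. We do not know whether
$\alpha$ is rational either. It is enough that $\alpha$ and $\alpha+\beta$ cannot both be rational.
The term $t^{-\beta}$ is an instance of the error that corners cause in discrete approximations,
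familiar in numerical analysis \cite[Chapter 8]{SF}. The work consists in isolating this term and
proving that it does not vanish.

\bigskip

Section~\ref{sec2} turns permutations into walks and collects preliminaries. Section~\ref{sec3}
proves a spectral gap. Section~\ref{sec4} solves the discrete problem at the obtuse edge.
Section~\ref{sec5} finds the leading behaviour of the walk, and Section~\ref{sec6} proves the three
theorems.

\section{Definitions, conventions, preliminaries}\label{sec2}

We fix $r=k-1\geq2$ and $r'=k'-1\geq2$, so that $N=r+r'$, and we put $d=N-1$. The letters $C,c$
denote positive constants that may change from line to line.

\subsection{Permutations and walks}
Consider pairs of partitions $(\lambda,\mu)$, with at most $r$ and $r'$ rows respectively, whose
\emph{level} $\ell=|\lambda|-|\mu|$ is $0$ or $1$. Join a pair of level $0$ to each pair obtained by
adding a box to $\lambda$ or removing a box from $\mu$. This gives a connected bipartite graph, with
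root $x_0=(\emptyset,\emptyset)$.

\begin{prop}\label{walk}
The number of closed walks of length $2n$ from $x_0$ is $p_n$. It also counts permutations with no
upper $k$-nesting and no lower $k'$-nesting.
\end{prop}

\begin{proof}
This is the encoding of \cite{BMP}, read in half steps. On the points $1'<1''<2'<\dots<n''$, join
$i'$ to $\sigma(i)''$. Call this arc upper if its left end is $i'$, and lower otherwise. The upper arcs
form a matching whose crossings and nestings are the upper ones of $\sigma$, and likewise for the
lower arcs.

By \cite{CDDSY}, matchings are in bijection with sequences of partitions from $\emptyset$ to
$\emptyset$ in which a box is added at each left end and removed at each right end. The sizes of the
largest crossing and nesting are the largest numbers of rows and columns. Apply this to both
matchings. At $i'$ we add a box to $\lambda$ or remove one from $\mu$, and at $i''$ we remove a box
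from $\lambda$ or add one to $\mu$. Transposing all the partitions gives the statement on nestings.
\end{proof}

We place $(\lambda,\mu)$ at the point $x=(X,Y)\in\mathbb R^r\times\mathbb R^{r'}$ given by
\[ X_i=\lambda_i+r+1-i-\ell/N,\qquad Y_j=\mu_j+r'+1-j-(1-\ell)/N. \]
Write $\Sigma X$ for the sum of the coordinates of $X$. Then $b=\Sigma X-\Sigma Y$ is the same for
all vertices. The vertices of each level are the points of a lattice coset that lie in the polyhedron
\[ P=\{X_1>\dots>X_r>0,\quad Y_1>\dots>Y_{r'}>0,\quad \Sigma X-\Sigma Y=b\}. \]
Let $s_1,\dots,s_N$ be the orthogonal projections of $e_1,\dots,e_r,-e_{r+1},\dots,-e_N$ on the space
$V=\{\Sigma X=\Sigma Y\}$. They satisfy $\sum s_a=0$ and $\sum s_a\otimes s_a=\mathrm{Id}_V$. The steps
are the $s_a$ from level $0$ and the $-s_a$ from level $1$. With our choice of shifts, \emph{a step
that leaves $P$ lands exactly on $\partial P$}.

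Functions on the vertices are extended by zero to the rest of the two cosets, and
$\langle\cdot,\cdot\rangle$ is the $\ell^2$ product. Put
\[ L\psi(x)=\sum_{a=1}^N\big(\psi(x)-\psi(x\pm s_a)\big),\qquad \EE(\psi)=\langle\psi,L\psi\rangle, \]
with the sign $+$ on level $0$ and $-$ on level $1$. Thus $L$ approximates $-\frac12\Delta$, and
$\EE(\psi)$ is the sum of the squared differences of $\psi$ along edges. Let
$v(t)=e^{-tL}\mathbf 1_{x_0}$. The left-hand side of Theorem~\ref{th2} is $q(t)=v(t)(x_0)$, and
$q(2t)=\|v(t)\|^2$.

\subsection{The cone and its obtuse edge}
Let $K\subset V$ be the cone obtained from $P$ by replacing $b$ with $0$. The inner normals of the
facets $X_r=0$ and $Y_{r'}=0$ have squared length $1-1/N$ and scalar product $1/N$. So these facets
meet at the angle $\theta$, along a face $E$ of dimension $d-2\geq1$. Any other two inner normals have
nonpositive scalar product, so all other angles are at most $\pi/2$. The function
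\[ z=4\sin(\theta/2)\,\big(X_re^{-\ii\theta/2}+Y_{r'}e^{\ii\theta/2}\big) \]
is a conformal coordinate on the plane orthogonal to $E$. In this plane the wedge is
$|\arg z|<\theta/2$. We put $u_0=\re z^\beta$.

For a pair $e$ of facets of $K$ or of $P$, let $\delta_e$ be the distance to the intersection of their
hyperplanes, and let $\delta=\min_e\delta_e$. A ball $B(x,c\delta(x))$ meets at most one of the
hyperplanes. The one-dimensional Hardy inequality, on lattice lines transversal to each facet, gives
\begin{equation}\label{hardy}
\|\psi/\delta\|^2\le C\,\EE(\psi).
\end{equation}
Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
$\chi_\rho=1-\prod_e(1-\chi(\delta_e/\rho))$.

Let $u$ be the positive homogeneous harmonic function in $K$ that vanishes on $\partial K$, and let
$\nu$ be its degree. The exponent in Theorem~\ref{th2} is
\[ \alpha=\nu+d/2. \]
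The cone lies in the three mutually orthogonal half-spaces $X_1>X_2$, $Y_1>Y_2$, $\Sigma X>0$. Hence
$\nu\ge3$ and $\alpha\geq 9/2$.

\begin{lem}\label{reg}
We have $|\nabla^ju|\le C_j\delta^{\beta-j}|x|^{\nu-\beta}$. On the relative interior $E^\circ$ of $E$
there is a continuous function $A>0$, homogeneous of degree $\nu-\beta$, such that
\[ \epsilon^{-\beta}u(y+\epsilon x)\to A(y)u_0(x)\qquad(\epsilon\to0). \]
The convergence is locally uniform in $y\in E^\circ$ and $x$, and holds with all derivatives away
from $z=0$. At the other faces of codimension two the limit is $0$.
\end{lem}

\begin{proof}
We use the classical behaviour at an edge \cite{MR}. Consider a bounded harmonic function that
vanishes on the sides of a wedge of angle $\vartheta$, near a point of the edge. It is locally
$A(y)\re z^{\pi/\vartheta}+o(|z|^{\pi/\vartheta})$, where $A$ is continuous, and positive if the
function is positive. This gives the limits.

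For each pair $e$, the extension of $u$ by zero is subharmonic in the wedge bounded by the two
hyperplanes. Comparison with its harmonic majorant in a ball gives $u\le C\delta_e^\beta$ for
$|x|\le1$. The bounds on derivatives follow by odd reflection in the balls $B(x,c\delta(x))$.
\end{proof}

\subsection{Lattice sums}
The facets of $P$ are parallel to lattice hyperplanes. Let $G$ be smooth on $\overline P$ and
supported in a ball of radius $\varrho\ge1$ that meets at most one facet, with
$|\nabla^jG|\le C_jM\varrho^{-j}$. The Euler--Maclaurin formula gives, for the sum over one level,
\begin{equation}\label{EM}
\sum G=\varkappa\int_PG+\sum_F\int_F\mathcal B_FG+O(M\varrho^{d-m}).
\end{equation}
Here $m\geq1$ is arbitrary, $\varkappa$ is the density of the lattice, and $F$ runs over the facets.
The operators $\mathcal B_F$ have constant coefficients and order at most $m-2$, and depend on $m$ and
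on the level. We apply \eqref{EM} to functions supported in $\{\delta\geq C\}$ through a partition of
unity by balls $B(x,c\delta(x))$.

\section{Hermitian matrices and a spectral gap}\label{sec3}

Let $\nu=\nu_1<\nu_2\le\cdots$ be the positive degrees of the homogeneous harmonic functions that
vanish on $\partial K$. By separation of variables, the operator $H=-\frac12\Delta+\frac18|x|^2$ on
$K$, with Dirichlet conditions, has the eigenvalues $\frac12(\nu_j+2m+d/2)$ for $m\ge0$. Its ground
state is $ue^{-|x|^2/4}$, with eigenvalue $\alpha/2$.

\begin{prop}\label{gap}
The second eigenvalue of $H$ is $\alpha/2+1$. Equivalently, $\nu_2\ge\nu+2$.
\end{prop}

\begin{proof}
Let $\widetilde K$ be the convex cone of pairs of positive definite Hermitian matrices of sizes $r$
and $r'$ with equal traces. Let $\widetilde H$ be the operator $-\frac12\Delta+\frac18|x|^2$ on
$\widetilde K$, with Dirichlet conditions. By Weyl's integration formula and the radial form of the
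Laplacian, multiplication by the two Vandermonde determinants identifies $H$ with the restriction of
$\widetilde H$ to functions invariant under $U(r)\times U(r')$.

Let $\Omega$ be the normalized ground state of $\widetilde H$, and $d\varpi=\Omega^2dx$. By Brascamp
and Lieb \cite[Theorem 6.1]{BL}, $\Omega$ is $e^{-|x|^2/4}$ times a log-concave function. So $\varpi$
has a log-concave density with respect to the standard Gaussian measure. For such measures,
Cordero-Erausquin, Fradelizi and Maurey \cite{CFM} proved that
\begin{equation}\label{cfm}
\int f\,d\varpi=0,\quad\int\nabla f\,d\varpi=0\quad\Longrightarrow\quad
\int f^2d\varpi\le\frac12\int|\nabla f|^2d\varpi .
\end{equation}
(The case of smooth densities and functions extends by approximation.)

Let $f\Omega$ be an invariant eigenfunction with eigenvalue $\alpha/2+\gamma$, and suppose that
$0<\gamma<1$. Then $\frac12\int|\nabla f|^2d\varpi=\gamma\int f^2d\varpi$. The function
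$f_0=|x|^2-\int|x|^2d\varpi$ gives an eigenfunction with $\gamma=1$, so $f$ and $f_0$ are orthogonal
for both quadratic forms.

The vectors $\int\nabla f\,d\varpi$ and $\int\nabla f_0\,d\varpi$ are invariant. The invariant vectors
form a line, and the second vector is nonzero because traces are positive on $\widetilde K$. So
\eqref{cfm} applies to $f+\kappa f_0$ for some real $\kappa$. It gives
$\int f^2d\varpi\le\gamma\int f^2d\varpi$, a contradiction.
\end{proof}

\section{The discrete harmonic function of the edge}\label{sec4}

Keep only the level $\ell$ and the integers $i=\lambda_r+1$ and $j=\mu_{r'}+1$. This projects our graph
to a honeycomb graph in the $z$-plane. The vertex $(0;i,j)$ is joined to $(1;i+1,j)$, to $(1;i,j-1)$,
and with multiplicity $N-2$ to $(1;i,j)$. The interior vertices have $i,j\ge1$. The boundary vertices
are $(0;0,j)$ and $(1;i,0)$, with $i,j\geq1$. Let $L_2$ be the projection of $L$.

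The next construction uses the discrete exponentials of isoradial graphs \cite{Ke}, in an integral of
Sommerfeld--Malyuzhinets type. For related formulas in the quadrant, see \cite{Ra}.

\begin{prop}\label{wedge}
There is a function $h$, zero on the boundary, with $L_2h=0$ in the interior and
\[ h=u_0+h_1+h_2+h_3+\frac{\Gamma(\beta)}{\Gamma(-\beta)\cos\pi\beta}\,\re z^{-\beta}
+O(|z|^{\beta-4}). \]
On each level, $h_m$ is homogeneous of degree $\beta-m$ and smooth on the closed wedge away from $0$.
\end{prop}

\begin{proof}
\emph{Exponentials.} For $a=-1,0,1$ put
\[ m_a(\xi)=\frac{1+\ii e^{\xi+\ii a\theta}}{1-\ii e^{\xi+\ii a\theta}},\qquad
\ee_\xi(\ell;i,j)=m_1^{\,j+\ell}\,m_0^{\,i-j}\,m_{-1}^{\,\ell-i}. \]
Clearing denominators and using $\cos\theta=-1/(N-1)$, we find
\[ m_0m_1+m_{-1}m_0+(N-2)m_{-1}m_1=N. \]
The shift $\xi\mapsto\xi+\ii\pi$ gives the same identity for the reciprocals. Hence $L_2\ee_\xi=0$.

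Let $\theta_0=\theta-\pi/2$. In the strip $|\im\xi|\le\theta/2$, the only zeros or poles of the $m_a$
are a zero of $m_1$ at $-\ii\theta_0$ and a pole of $m_{-1}$ at $\ii\theta_0$. At every vertex we have
$j+\ell\geq1$ and $i\geq\ell$. So $\ee_\xi$ is holomorphic in the strip and vanishes at $-\ii\theta_0$.

Say that $f$ is even, or odd, at $\xi_0$ if $f(2\xi_0-\xi)=f(\xi)$, or $-f(\xi)$. One checks that
$m_1/m_0$ is even at $-\ii\theta/2$ and that $m_0/m_{-1}$ is even at $\ii\theta/2$. Put
$\mathsf t=m_{-1}m_1$. The boundary values of $\ee_\xi$ are $(m_1/m_0)^j$ and
$\mathsf t\,(m_0/m_{-1})^i$. So we look for a weight $g$ that is odd at $-\ii\theta/2$, with
$g\mathsf t$ odd at $\ii\theta/2$.

\emph{The weight.} We have $m_a'/m_a=\ii/\cosh(\xi+\ii a\theta)$. The Fourier transform of $1/\cosh$
then gives, for real $y$,
\[ \log\mathsf t(y+\ii\theta/2)=\int_{\mathbb R}e^{\ii\kappa y}\,
\frac{e^{\kappa(\pi-\theta)/2}\sinh\kappa\theta_0}{\kappa\cosh(\pi\kappa/2)}\,d\kappa . \]
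Define, in the strip,
\[ \Theta(\xi)=\int_{\mathbb R}
\frac{\sinh(\kappa(\pi-\theta)/2)\,\sinh\kappa\theta_0}{\kappa\cosh(\pi\kappa/2)\,\sinh\kappa\theta}
\,\cos\big(\kappa(\xi+\ii\theta/2)\big)\,d\kappa . \]
Then $\Theta$ is even at $-\ii\theta/2$. On the line $\im\xi=\theta/2$ the odd parts of $\Theta$ and
$\log\mathsf t$ cancel, so $e^\Theta\mathsf t$ is even at $\ii\theta/2$. At both points $\sinh\beta\xi$
is even and $\cosh\beta\xi$ is odd. Put $\varsigma=\sin(\pi\beta/2)=\sin\beta\theta_0$. Then
\[ g(\xi)=e^{\Theta(\xi)}\,\frac{2\cosh\beta\xi\,\sinh\beta\xi}{\sinh\beta\xi+\ii\varsigma} \]
has the two required symmetries. Its only pole in the strip is a simple one at $-\ii\theta_0$, so
$g\,\ee_\xi$ is holomorphic. Also $g(-\bar\xi)=\overline{g(\xi)}$.

Let $\re\xi\to+\infty$ and $\eta=e^{-\beta\xi}$. In $\Theta$, replace the cosine by an exponential and
move the contour to $\im\kappa=4$. The poles at $\ii$, $3\ii$, $\ii\beta$, $2\ii\beta$ give
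\[ \Theta=b'e^{-\xi}+b''e^{-3\xi}+2\ii\varsigma\eta+\frac{\sin^2\pi\beta}{\cos\pi\beta}\,\eta^2
+O(e^{-4\xi}) \]
for some constants $b',b''$. The fraction in $g$ equals
\[ \frac{e^{\beta\xi}(1-\eta^4)}{1+2\ii\varsigma\eta-\eta^2}
=e^{\beta\xi}\exp\big(-2\ii\varsigma\eta+\eta^2\cos\pi\beta+O(\eta^3)\big). \]
The terms in $\eta$ cancel, and we obtain
\begin{equation}\label{gexp}
g=e^{\beta\xi}\Big(1+b_1e^{-\xi}+b_2e^{-2\xi}+b_3e^{-3\xi}
+\frac{e^{-2\beta\xi}}{\cos\pi\beta}+O(e^{-4\xi})\Big).
\end{equation}

\emph{The integral.} At each end of the strip, $g\,\ee_\xi$ is a sum of two growing exponentials and
an exponentially small term. So a primitive has a well-defined constant term at each end. Let the
finite part integral be the difference of these two constants, and put
\[ h=\frac1{2\Gamma(-\beta)}\ \mathrm{f.p.}\!\int_{\mathbb R}g(\xi)\,\ee_\xi\,d\xi . \]
Clearly $L_2h=0$. At a boundary vertex the integrand is odd at one of the points $\pm\ii\theta/2$. Its
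primitive is then even, so $h=0$ there.

For real $\xi$ we have $\ee_{-\xi}=\overline{\ee_\xi}$ and $|\ee_\xi|=|m_1|^{i+j}$, with $|m_1|<1$. As
$\zeta=e^\xi\to0$, the function $\log\ee_\xi$ is an odd power series in $\zeta$. On each level its
coefficients are affine in $z$ and $\bar z$. Its first term is $-(z-z_0)\zeta$, where $z_0$ is the
position of $(0;0,0)$. Since $\re z\ge c|z|$ in the wedge, Watson's lemma applies uniformly. By
\eqref{gexp}, the half-line $\xi<0$ contributes
\[ \Gamma(-\beta)z^\beta+(\text{terms of degrees }\beta-1,\beta-2,\beta-3)
+\frac{\Gamma(\beta)}{\cos\pi\beta}\,z^{-\beta}+O(|z|^{\beta-4}). \]
The other half-line contributes the complex conjugate.
\end{proof}

In the plane, $\chi_\rho$ stands for $\chi(\delta_E/\rho)$.

\begin{lem}\label{const}
There are constants $\gamma_j$ and $\mathfrak e>0$ such that, as $\rho\to\infty$,
\[ \sum\chi_\rho\,h\,L_2u_0=\sum_{j=0}^3\gamma_j\rho^{2\beta-j}-\mathfrak e+o(1). \]
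Moreover, if $f$ has finite energy, vanishes on the boundary and satisfies $L_2f=-L_2u_0$, then
$f=h-u_0$.
\end{lem}

\begin{proof}
We have $\sum hL_2(\chi_\rho u_0)=0$. So the sum equals
$\sum h\,\big(\chi_\rho L_2u_0-L_2(\chi_\rho u_0)\big)$, whose terms vanish unless $|z|$ is comparable
to $\rho$. Expand the bracket by Taylor's formula; its first term is $\frac12\Delta(\chi_\rho u_0)$.
Then insert Proposition~\ref{wedge} and apply \eqref{EM} in the plane.

By homogeneity, $u_0,h_1,h_2,h_3$ produce only powers $\rho^{2\beta-j}$ with $j$ an integer, and the
error is $O(\rho^{2\beta-4})$. The term in $\re z^{-\beta}$ produces, up to $O(1/\rho)$, a positive
multiple of
\[ \frac{\Gamma(\beta)}{\Gamma(-\beta)\cos\pi\beta}\int\re z^{-\beta}\,\Delta(\chi_\rho u_0). \]
By Green's formula the integral is $-\beta\theta=-\pi$. The factor in front is positive, because
$3/2<\beta<2$.

Finite energy gives $f=O(|z|^{1/2})$. So $f-(h-u_0)$ is harmonic, zero on the boundary, and $o(|z|)$.
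The maximum principle, applied with the positive harmonic function $X_r+Y_{r'}$, shows that it is
zero.
\end{proof}

\section{The leading behaviour of the walk}\label{sec5}

\subsection{An approximate solution}
The polyhedron $P$ need not be a translate of $K$, and this requires a correction. Outside a bounded
set, identify $K$ with $P$ by the diffeomorphism
\[ x=(X,Y)\mapsto x+B(x),\qquad B(x)=(bX/\Sigma Y,\,0). \]
It preserves the facets, and changes $\delta$ only by a bounded factor. In these coordinates the
Laplacian of $P$ is $\Delta+\Delta_1+\Delta_2+\cdots$, where $\Delta_m$ is a second order operator,
homogeneous of degree $-2-m$, with smooth coefficients on $\overline K\setminus\{0\}$.

Since $B$ has degree $0$, we have $(DB)x=0$. So the principal symbol of $\Delta_1$ at $x$ vanishes on
the covector $x$. With $G=e^{-|x|^2/2T}$, it follows that
\[ \Delta_1(Gu)=G\,(f_0+f_1/T), \]
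where $f_0$ and $f_1$ are homogeneous of degrees $\nu-3$ and $\nu-1$. Fix $\beta'$ with
$3/2<\beta'<\beta$.

\begin{lem}\label{corr}
There are homogeneous functions $g_0,g_1$ of degrees $\nu-1$ and $\nu+1$, zero on $\partial K$, with
$\Delta g_0=-f_0$ and $\Delta g_1=-f_1-2g_0$. On the unit sphere,
$|\nabla^jg_i|\le C_j\delta^{\beta'-j}$.
\end{lem}

\begin{proof}
These are Dirichlet problems on the spherical section of $K$. By Lemma~\ref{reg} the right-hand sides
are $O(\delta^{\beta-2})$, hence square integrable. By Proposition~\ref{gap}, neither $\nu-1$ nor
$\nu+1$ is one of the $\nu_j$. So there are solutions in $H^1_0$.

Take $\beta'<\beta''<\beta$, and let $\vartheta_e$ be the angle measured from the bisector of the wedge
$e$. The function $\omega=\min_e\delta_e^{\beta'}\cos(\beta''\vartheta_e)$ is comparable to
$\delta^{\beta'}$ and satisfies $-\Delta\omega\ge c\delta^{\beta'-2}$ weakly. Where $\delta$ is small,
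the terms of order zero in the spherical equations are negligible, and $C\omega$ is a barrier. This
gives $|g_i|\le C\delta^{\beta'}$. Elliptic estimates in the balls $B(x,c\delta(x))$ bound the
derivatives.
\end{proof}

Let $\Phi_T$ be the function
\[ T^{-\alpha}e^{-|x|^2/2T}\,(u+g_0+g_1/T), \]
transported to $P$ and multiplied by a fixed smooth cutoff. The cutoff vanishes on a large ball
containing $x_0$, and equals $1$ outside a larger ball. For $g$ homogeneous of degree $m$ we have
\[ (\partial_T-\tfrac12\Delta)(T^{-\alpha-j}Gg)
=T^{-\alpha-j}G\,\big(-\tfrac12\Delta g+(m-\nu-j)\,g/T\big). \]
So Lemma~\ref{corr} cancels the error caused by $\Delta_1$ acting on $Gu$.

For $s\ge1$ and $0<\tau\le1$, put $T=s/\tau$ and define on $P$
\[ \Psi=T^\alpha\Phi_T,\qquad \Xi=T^\alpha(\partial_T-\tfrac12\Delta)\Phi_T,\qquad
\RR=T^\alpha(\partial_T+L)\Phi_T. \]
These extend smoothly to $\tau=0$. There $\Psi$ is a function $U$ independent of $s$, and $\RR=LU$.
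With $M=|x|^{\nu-\beta}(1+|x|^2/s)^Ce^{-\tau|x|^2/3s}$, we have
\begin{equation}\label{bounds}
\begin{split}
|\nabla^j\Psi|&\le CM\delta^{\beta-j}\big(1+\delta^{\beta'-\beta}|x|^{\beta-\beta'-1}\big),\\
|\nabla^j\Xi|&\le CM\delta^{\beta-4-j}(\delta/|x|)^{2+\beta'-\beta}.
\end{split}
\end{equation}
The function $\Psi$ vanishes on $\partial P$, and no step goes beyond $\partial P$. So for
$\delta\geq C$, Taylor's formula gives
\begin{equation}\label{taylor}
\RR=Q_3+Q_4+Q_5+O(M\delta^{\beta-6}),\qquad
Q_j=-\frac{(\pm1)^j}{j!}\sum_a(s_a\cdot\nabla)^j\Psi,
\end{equation}
where we include $\Xi$ in $Q_4$. For $\delta\le C$ we have $|\RR|\le CM$. All these bounds also hold
for the derivatives with respect to $\tau$.

Let $R\geq1$ be a constant to be chosen below. Put $f(y)=y^2/4$ for $y\le R$ and $f(y)=Ry/2-R^2/4$ for
$y\ge R$. At time $s$ we use the weight $\varphi=f(|x|/\sqrt s)$.

\begin{lem}\label{dual}
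Suppose that $\omega=e^{-\varphi}$, or that $\omega=e^{\varphi}$ and $\tau=1$. Then
\[ |\langle\psi,\omega\RR\rangle|\le Cs^{(\alpha-1-\beta)/2}\,\EE(\psi)^{1/2}. \]
If $\RR$ is replaced by $(1-\chi_\rho)\RR$ with $\rho$ large, the bound gains a factor
$\rho^{\beta-2}$.
\end{lem}

\begin{proof}
The term $Q_3$ has opposite signs on the two levels. Pair each point $x$ of level $0$ with $x+s_1$.
The contribution of $Q_3$ becomes a sum of differences of $\psi$ times $O(\omega M\delta^{\beta-3})$,
plus a sum of values of $\psi$ times $O(\omega M\delta^{\beta-4})$. All other terms are of the second
kind. We conclude by the Cauchy--Schwarz inequality, \eqref{hardy}, and
\[ \sum_{\delta\ge\rho}\omega^2M^2\delta^{2\beta-6}\le C\rho^{2\beta-4}s^{\alpha-1-\beta}, \]
which holds because $\beta<2$ and $\delta$ is the distance to a union of subspaces of codimension
two.
\end{proof}

\subsection{Convergence}

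\begin{prop}\label{lead}
There is a constant $a\ne0$ such that $w=v-a\Phi$ satisfies, for large $t$,
\[ \|e^\varphi w(t)\|^2+\int_t^{2t}\EE(e^\varphi w(s))\,ds\le Ct^{-\alpha-\beta}. \]
\end{prop}

\begin{proof}
Put $W=\frac12(yf'-f'^2)$, evaluated at $y=|x|/\sqrt t$. It equals $y^2/8$ for $y\le R$, and then grows
linearly. Let $\eta>0$ be small. We claim that if $R$ is large, and then $t$ is large,
\begin{equation}\label{poincare}
\langle\psi,e^{-\varphi}U\rangle=0\quad\Longrightarrow\quad
t\,\EE(\psi)+\langle W\psi,\psi\rangle\ge(\alpha/2+1-\eta)\|\psi\|^2 .
\end{equation}
Indeed, rescale by $\sqrt t$ a sequence of normalized functions for which the left-hand side is
bounded. It is precompact in $L^2$, and its limits lie in $H^1_0(K)$. The lower limit of the energy is
at least $\frac12\int|\nabla\psi|^2$, because $\sum_a(s_a\cdot\zeta+\kappa)^2\ge|\zeta|^2$ for every
$\zeta\in V$ and every real $\kappa$. As $R\to\infty$, $W$ increases to $|x|^2/8$, and $e^{-f(|x|)}u$
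tends to the ground state of $H$. A second compactness argument and Proposition~\ref{gap} give
\eqref{poincare}.

Write $v=a(t)\Phi_t+\tilde w$ with $\langle\tilde w,U\rangle=0$. This is possible because
$\langle\Phi_t,U\rangle$ tends to a positive limit. With $\tau=1$ we have
\[ (\partial_t+L)\tilde w=-a(t)t^{-\alpha}\RR-a'(t)\Phi_t . \]
Put $\psi=e^\varphi\tilde w$, $Z=t^\alpha\|\psi\|^2$ and $D=t^{\alpha+1}\EE(\psi)$. Pairing the
equation with $U$ and using Lemma~\ref{dual}, we get
\begin{equation}\label{aprime}
t|a'|\le Ct^{-\beta/2}\big(D^{1/2}+|a|\big).
\end{equation}
Next we pair it with $e^{2\varphi}\tilde w$. Summing over edges,
\[ \langle L\tilde w,e^{2\varphi}\tilde w\rangle
=\EE(\psi)-2\sum_{xx'}\big(\cosh(\varphi(x)-\varphi(x'))-1\big)\psi(x)\psi(x'). \]
The subtracted term is at most $\sum_x\big(\frac12|\nabla\varphi|^2+O(t^{-3/2})\big)\psi^2$. Moreover
$\partial_t\varphi+\frac12|\nabla\varphi|^2\le-W/t$. Now use \eqref{poincare}, keeping a small fraction
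of the energy, together with Lemma~\ref{dual} and \eqref{aprime}. For some $\gamma\in(\beta,2)$ and all
large $t$, we obtain
\begin{equation}\label{ode}
tZ'\le-\gamma Z-cD+Ct^{-\beta}a^2 .
\end{equation}
By \eqref{aprime} and \eqref{ode}, $t(a^2+Z)'\le Ct^{-\beta/2}a^2$. So $a(t)$ is bounded. Then
\eqref{ode} gives $Z+\int_t^{2t}D\,ds/s\le Ct^{-\beta}$, and \eqref{aprime} gives
$a(t)=a+O(t^{-\beta/2})$ for some constant $a$. This proves the estimate.

It remains to see that $a\ne0$. The same argument applies to any data at a large time $T_0$, and shows
that $a$ is a continuous linear form on the weighted $\ell^2$ space. For the data $\Phi_{T_0}$ it gives
$a=1+O(T_0^{-\beta/2})$. So $a\ne0$ for some point mass $\mathbf 1_x$, which means that
$\|e^{-tL}\mathbf 1_x\|\ge ct^{-\alpha/2}$. The graph is connected and $e^{-tL}$ preserves positivity,
so $e^{-tL}\mathbf 1_x\le Cv(t+1)$. Hence $a\neq0$ for $v$ as well.
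\end{proof}

\section{The irrational term}\label{sec6}

The vertices above a given vertex of the planar graph form a lattice coset parallel to $E$. Let
$\varkappa_E$ be its density, and put
\[ J(\tau)=\varkappa_E\int_EA(y)^2e^{-(1+\tau)|y|^2/2}\,dy=J(0)(1+\tau)^{1+\beta-\alpha}. \]
We have $0<J(0)<\infty$ by Lemma~\ref{reg}.

\begin{prop}\label{key}
There are smooth functions $J_3,J_4,J_5$ on $[0,1]$ such that
\[ \langle v(s),\RR\rangle=a\sum_{j=3}^5s^{-j/2}J_j(\tau)-a\,\mathfrak e\,s^{-1-\beta}J(\tau)
+\varepsilon(s,\tau), \]
where $\varepsilon$ has the following properties for every $m\geq0$, as $S\to\infty$.
\begin{itemize}
\item The function $\sigma\mapsto S^{1+\beta}\sup_\tau|\partial_\tau^m\varepsilon(S\sigma,\tau)|$ is
bounded in $L^2[1,2]$.
\item For each $\tau$, the function $\sigma\mapsto S^{1+\beta}\partial_\tau^m\varepsilon(S\sigma,\tau)$
tends weakly to $0$ in $L^2[1,2]$.
\end{itemize}
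\end{prop}

\begin{proof}
The derivatives in $\tau$ obey the same bounds as $\RR$, so we write the proof for $m=0$. Fix a large
$\rho$. We split $v=a\Phi_s+w$ and $\RR=\chi_\rho\RR+(1-\chi_\rho)\RR$.

\emph{1. The part of $\Phi_s$ near the edges.} Describe a point near the obtuse edge of $P$ by its
planar coordinate $z$ and its position $\sqrt s\,y$ along the edge. By Lemma~\ref{reg} and
\eqref{bounds}, locally uniformly in $y\in E^\circ$,
\begin{equation}\label{local}
s^{(\beta-\nu)/2}\Psi\to A(y)e^{-\tau|y|^2/2}u_0,\qquad
s^{(\beta-\nu)/2}\RR\to A(y)e^{-\tau|y|^2/2}L_2u_0 .
\end{equation}
At the other faces of codimension two the limits are $0$. The bounds \eqref{bounds} allow dominated
convergence along these faces, so the faces of higher codimension do not contribute. Hence
\[ s^{1+\beta}\langle\Phi_s,\chi_\rho\RR\rangle\to J(\tau)\sum\chi_\rho\,u_0L_2u_0 . \]

\emph{2. The part of $\Phi_s$ away from the edges.} Insert \eqref{taylor} in
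$\langle\Phi_s,(1-\chi_\rho)\RR\rangle$, and apply \eqref{EM} to the term $Q_j$ with $m=6-j$. The total
error is at most $Cs^{-1-\beta}\rho^{2\beta-4}$. What remains is a finite sum of integrals over $P$ and
over its facets. In each of them, separate the $1$ from the $\chi_\rho$ in the factor $1-\chi_\rho$.
This is allowed: the integrands are at worst of order $\delta^{2\beta'-5}$ on $P$ and
$\delta^{2\beta'-4}$ on the facets, and these are integrable because $2\beta'>3$.

The integrals coming from $1$ do not depend on $\rho$. Pull them back to $K$ and substitute
$x=\sqrt s\,y$. The change of coordinates has an expansion in powers of $s^{-1/2}/|y|$, and
\[ \Psi=s^{\nu/2}e^{-\tau|y|^2/2}\big(u+s^{-1/2}(g_0+\tau g_1)\big)(y). \]
So these integrals add up to $\sum_{j=3}^5s^{-j/2}J_j(\tau)+O(s^{-3})$. The remainder is integrable at
the apex since $\nu\geq3$, and the fixed cutoff contributes $O(s^{-\alpha})$.

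The integrals coming from $\chi_\rho$ are treated as in step 1. Multiplied by $s^{1+\beta}$, they
converge to $J(\tau)$ times the corresponding planar integrals built from $u_0$. By homogeneity these
add up to $\sum_{j=1}^3\gamma_j'\rho^{2\beta-j}$, for some constants $\gamma'_j$.

\emph{3. The part of $w$.} By Lemma~\ref{dual} and Proposition~\ref{lead}, the function
$\sigma\mapsto S^{1+\beta}\langle w(S\sigma),\RR\rangle$ is bounded in $L^2[1,2]$, even after taking the
supremum of its absolute value over $\tau$. The part coming from $(1-\chi_\rho)\RR$ has norm
$O(\rho^{\beta-2})$.

For the other part, take $\psi\in C_c^\infty((1,2)\times E^\circ)$. For a planar vertex $z$ put
\[ F_S(z)=S^{(\nu+\beta)/2}\int_S^{2S}\sum_{x\text{ above }z}\psi(s/S,\,y_x/\sqrt S)\,w(s,x)\,ds, \]
where $y_x$ is the position of $x$ along the edge. By \eqref{hardy} and Proposition~\ref{lead},
$F_S(z)$ is bounded for each $z$. Along an edge of the graph, $\psi$ changes by $O(S^{-1/2})$. So every
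pointwise limit $F$ of the $F_S$ has finite energy, by Proposition~\ref{lead} again. It also vanishes
on the boundary.

Now test the equation $(\partial_s+L)w=-as^{-\alpha}\RR|_{\tau=1}$ against $\psi$ in the same way. The
time derivative contributes $O(1/S)$ after integration by parts. By \eqref{local} we get
\[ L_2F=-aI\,L_2u_0,\qquad
I=\varkappa_E\iint\psi(\sigma,y)\,\sigma^{-\alpha}A(y)e^{-|y|^2/2\sigma}\,dy\,d\sigma . \]
Lemma~\ref{const} gives $F=aI(h-u_0)$. So near the edge the rescaled $w$ converges weakly in $L^2$,
and its limit is that of $a\Phi_s$ with $u_0$ replaced by $h-u_0$. The convergence of
$e^{-\varphi}\chi_\rho\RR$ given by \eqref{local} is strong in $L^2$. Hence, weakly in
$\sigma=s/S$,
\[ s^{1+\beta}\langle w(s),\chi_\rho\RR\rangle\to aJ(\tau)\sum\chi_\rho\,(h-u_0)L_2u_0 . \]

\emph{4. Conclusion.} The function
$s^{1+\beta}\big(\langle v(s),\RR\rangle-a\sum_js^{-j/2}J_j(\tau)\big)$ does not depend on $\rho$. By
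the three steps above it has the required boundedness, and each of its weak limits equals
\[ aJ(\tau)\Big(\sum\chi_\rho\,hL_2u_0+\sum_{j=1}^3\gamma'_j\rho^{2\beta-j}\Big)+O(\rho^{\beta-2}). \]
Let $\rho\to\infty$ and use Lemma~\ref{const}. The growing powers of $\rho$ must cancel, and the limit
is $-a\,\mathfrak eJ(\tau)$.
\end{proof}

We can now prove Theorem~\ref{th2}.

\begin{proof}
Write $\mathcal P(t)$ for any linear combination of $1$, $t^{-1/2}$, $t^{-1}\log t$, $t^{-1}$ and
$t^{-3/2}$. We have
\begin{equation}\label{square}
q(2t)=\|v(t)\|^2=2a\langle v(t),\Phi_t\rangle-a^2\|\Phi_t\|^2+\|w(t)\|^2 .
\end{equation}
As in step 2 above, \eqref{EM} gives $t^\alpha\|\Phi_t\|^2=\mathcal P(t)+O(t^{-2})$. Here the region
$\delta\le C$ contributes only $O(t^{-1-\beta})$.

Differentiate $\langle v(s),\Phi_{2t-s}\rangle$ with respect to $s$, and recall that
$\Phi_{2t}(x_0)=0$. With $\sigma=s/2t$ and $\tau=\sigma/(1-\sigma)$, this gives
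\[ (2t)^\alpha\langle v(t),\Phi_t\rangle=-\int_0^t(1-\sigma)^{-\alpha}\langle v(s),\RR\rangle\,ds . \]
The range $s\le1$ contributes $\mathcal P(t)+O(t^{-2})$, by Taylor expansion in $1/t$. For $s\geq1$ we
use Proposition~\ref{key}. If $G$ is smooth and $1<\gamma<3$, then
\[ \int_1^ts^{-\gamma}G(s/2t)\,ds=\mathcal P(t)
+(2t)^{1-\gamma}\ \mathrm{f.p.}\!\int_0^{1/2}\sigma^{-\gamma}G(\sigma)\,d\sigma+O(t^{-2}). \]
So the terms $J_3,J_4,J_5$ contribute $\mathcal P(t)+O(t^{-2})$. For the term in $J$ we have
$(1-\sigma)^{-\alpha}J(\tau)=J(0)(1-\sigma)^{-1-\beta}$, and
\[ 2\ \mathrm{f.p.}\!\int_0^{1/2}\big(\sigma(1-\sigma)\big)^{-1-\beta}d\sigma
=\frac{\Gamma(-\beta)^2}{\Gamma(-2\beta)} . \]
This is positive, since $-4<-2\beta<-3$.

For the error term, write
\[ (1-\sigma)^{-\alpha}\varepsilon(s,\tau)
=\varepsilon_0(s)+\sigma\varepsilon_1(s)+\sigma^2\varepsilon_2(s,\sigma), \]
and cut the integrals into dyadic intervals. By Proposition~\ref{key} and $\beta>1$, the integrals of
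$\varepsilon_0$ and $s\varepsilon_1$ converge at infinity, with tails $o(t^{-\beta})$ and
$o(t^{1-\beta})$. The integral of $s^2\varepsilon_2$ over $[S,2S]$ is $O(S^{2-\beta})$. It is
$o(S^{2-\beta})$ when $S/t$ is fixed, because the bounds on derivatives in $\tau$ let $\tau$ depend
continuously on $s/S$ in the weak convergence. Since $\beta<2$, the whole error term contributes
$\mathcal P(t)+o(t^{-\beta})$.

Substituting in \eqref{square}, we find
\[ (2t)^\alpha q(2t)=\mathcal P(t)
+\Big(a^2\,\mathfrak e\,J(0)\frac{\Gamma(-\beta)^2}{\Gamma(-2\beta)}+o(1)\Big)(2t)^{-\beta}
+(2t)^\alpha\|w(t)\|^2 . \]
The coefficient in the middle term is positive. The last term lies between $0$ and $Ct^{-\beta}$, by
Proposition~\ref{lead}. Finally $c_0>0$, because $q(2t)\sim a^2\|\Phi_t\|^2$.
\end{proof}

We end with the proofs of Theorems~\ref{th3} and~\ref{th1}.

\begin{proof}
Let $\mathfrak m$ be the spectral measure at $x_0$ of the adjacency operator $N-L$. It is symmetric and
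supported in $[-N,N]$, and
\[ p_n=\int x^{2n}\,d\mathfrak m(x),\qquad q(t)=\int e^{-t(N-x)}\,d\mathfrak m(x). \]
Since $q(t)\sim c_0t^{-\alpha}$, Karamata's Tauberian theorem gives
$\mathfrak m([N-x,N])\sim c_0x^\alpha/\Gamma(\alpha+1)$ as $x\to0$. Theorem~\ref{th3} follows.

Suppose now that $p_n$ is P-recursive. We use the theorem of André, Chudnovsky and Katz
\cite[Section 3]{An}, as in \cite{BRS}: if a D-finite series has integer coefficients and a positive
radius of convergence, then its minimal differential equation has only regular singular points, with
rational exponents. It applies to $\sum p_nz^n$, and hence describes the Stieltjes transform
$\sum p_nx^{-2n-1}$ of $\mathfrak m$ near $x=N$.

On an interval $(N-\epsilon,N)$, the measure $\mathfrak m$ has a density, proportional to the jump of
this transform. So the density is a finite sum of terms $(N-x)^\gamma\log^m(N-x)\,f(x)$, with
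$\gamma\in\mathbb Q$, $m\in\mathbb N$ and $f$ analytic at $N$. There is no atom at $N$. By Watson's
lemma, $q(t)$ has a complete asymptotic expansion in terms $t^{-\gamma}\log^mt$ with
$\gamma\in\mathbb Q$.

In particular $\alpha$ is rational. So the function $r(t)$ of Theorem~\ref{th2} has an expansion of the
same kind. This contradicts $C^{-1}t^{-\beta}\le r(t)\le Ct^{-\beta}$, since $\beta$ is irrational.

The statement on nestings follows from Proposition~\ref{walk}. A fixed point belongs to no crossing.
So if $d_n$ counts the derangements with no upper $k$-crossing and no lower $k'$-crossing, then
$p_n=\sum_j\binom njd_j$, by the same inclusion--exclusion as in \cite{JV}. The binomial transform
preserves P-recursiveness, so $d_n$ is not P-recursive either.
\end{proof}

\section{Final remarks}

The hypothesis $k,k'\ge3$ makes $E$ a face of codimension two. If $k=2$ or $k'=2$, the obtuse edge
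disappears, and the argument says nothing. For the same reason it does not address set partitions.

\bigskip

Two questions remain. The first is whether $\alpha$ is irrational, even for $k=k'=3$, where it is
determined by the first Dirichlet eigenvalue of a spherical quadrilateral. The second is whether
$\sum p_nz^n$ satisfies an algebraic differential equation. A single irrational exponent does not
exclude this.

\end{document}
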